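\documentclass{amsart}
\usepackage[margin=38mm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathrsfs}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FP}[1]{\mathrm{FP}_{#1}}
\newcommand{\Ft}[1]{\mathrm{F}_{#1}}
\newcommand{\Tr}{{\mathscr{T}}}
\newcommand{\rels}{\mathcal{R}}
\newcommand{\Cr}{\widetilde{C}}
\newcommand{\Hr}{\widetilde{H}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
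\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A short proof of the $\mathrm{FP}_\infty$ embedding theorem]{\boldmath A short proof that every countable group embeds in a group of type $\mathrm{FP}_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Bartholdi--Mikhailov and of OpenAI that every countable group embeds in a group of type $\FP{n}$, and even $\FP{\infty}$, and that one group of type $\Ft{\infty}$ contains all recursively presented groups. The target is again an ascending HNN extension. The main new observation is that, on chains, the powers of the defining endomorphism factor exactly through smash powers of a connected complex. This treats all degrees at once, with no construction of homotopies or fillings. The endomorphism itself is obtained from a wreath product, amalgams and a self-similar presentation.
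\end{abstract}

\maketitle

\section{Introduction}

A group $G$ has type $\FP{n}$ when some projective resolution of $\ZZ$ over $\ZZ G$ is finitely generated through degree $n$, and type $\Ft{n}$ when some $K(G,1)$ has finitely many cells in each dimension up to $n$; we allow $n=\infty$. By a theorem of Higman~\cite{Hig}, recursively presented groups embed in groups of type $\Ft{2}$, and by a theorem of Leary~\cite{Lea}, all countable groups embed in groups of type $\FP{2}$. The purpose of this note is a short proof of the versions of these results in higher degrees:

\begin{maintheorem}\label{thm:A}
Every countable group is a subgroup of a group of type $\FP{\infty}$, and hence of a group of type $\FP{n}$ for each $n$.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Some group of type $\Ft{\infty}$ contains copies of all recursively presented groups.
\end{maintheorem}

\begin{maincorollary}\label{cor:C}
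For $2\le n\le\infty$, the subgroups of groups of type $\Ft{n}$ are exactly the subgroups of finitely presented groups. The finitely generated ones are exactly the finitely generated recursively presented groups.
\end{maincorollary}

These statements, which answer \cite[Question~8.7]{Bes} and \cite[Questions~1.3 and~1.4]{FFZ}, are not new. Bartholdi and Mikhailov~\cite{BM} proved them in each finite degree. Theorem~\ref{thm:B} as stated is due to OpenAI~\cite{OAI}, and Theorem~\ref{thm:A} as stated is proved in~\cite[Appendix~A]{BM} by combining the two methods.

\subsection*{The finiteness criterion}
Say that homomorphisms $\alpha,\beta\colon G\to K$ \emph{commute} if their images commute elementwise. The pointwise product $\alpha\cdot\beta\colon g\mapsto\alpha(g)\beta(g)$ is then a homomorphism. We call a homomorphism $\varphi\colon G\to K$ \emph{null} if, in the free abelian group $\ZZ[\Hom(G,K)]$, it can be written as a finite sum
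\begin{equation}\label{eq:null}
[\varphi]=\sum_{\ell}\nu_\ell\,\bigl([\alpha_\ell\cdot\beta_\ell]-[\alpha_\ell]-[\beta_\ell]\bigr),
\qquad\nu_\ell\in\ZZ,\quad\text{$\alpha_\ell$ and $\beta_\ell$ commute.}
\end{equation}
If $\varphi$ is null, then so is $\kappa\circ\varphi$ for every homomorphism $\kappa\colon K\to K'$.

\begin{maintheorem}\label{thm:criterion}
If $\varphi$ is an injective null endomorphism of a finitely generated group $B$, then the ascending HNN extension
\[
E=\langle B,t\colon t^{-1}xt=\varphi(x),\ x\in B\rangle
\]
is of type $\FP{\infty}$.
\end{maintheorem}

This is \cite[Proposition~A.2]{BM}, with an arbitrary identity~\eqref{eq:null} in place of the particular one used there.

\subsection*{Outline}
There are three ingredients. First, every group has a null embedding into some larger group (Section~\ref{sec:null}). We never write the identity~\eqref{eq:null} down: since the target may be enlarged by amalgamation, such identities can be transported along any isomorphism of subgroups, and this quickly produces the one we want.

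Second, every countable group lies in a two-generator group $B$ with an injective null endomorphism (Section~\ref{sec:self}). A presentation of $B$ is obtained by closing a set of relators under finitely many substitutions.

Third, the right-hand side of~\eqref{eq:null} defines a bilinear product $\star$ on the chains of the Rips complexes of $B$, with $\sigma\star\sigma=\varphi(\sigma)$ for every simplex $\sigma$. Thus $\varphi^k(\sigma)$ is a product of $2^k$ copies of $\sigma$. It follows that $\varphi^k$ factors through the chains of a $2^k$-fold smash power, which has no reduced homology below degree $2^k$ (Section~\ref{sec:smash}). The Bieri--Eckmann criterion turns this into Theorem~\ref{thm:criterion} (Section~\ref{sec:HNN}).

\subsection*{Mitotic groups and universal groups}
Killing homology by means of two commuting copies of a group and their diagonal is the idea behind the mitotic groups of Baumslag, Dyer and Heller~\cite{BDH}. Embedding a universal group in itself and passing to the ascending HNN extension goes back to Baumslag, Dyer and Miller~\cite{BDM}, and was brought to the present problem by Fournier-Facio and Zaremsky~\cite{FFZ}.

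\subsection*{Relation to the work of Bartholdi--Mikhailov and of OpenAI}
The overall plan is that of \cite{BM} and~\cite{OAI}, and so is the group $K_\Tr(G)$ below. Section~\ref{sec:HNN} is the argument of \cite[Section~7]{OAI}, in the form given in \cite[Lemma~A.8 and Remark~A.10]{BM}. The simplifications are as follows.
\begin{itemize}[leftmargin=2em]
\item Both papers reach infinite degree by an induction that builds controlled chain homotopies, using explicit Alexander--Whitney and shuffle maps (\cite[Section~6]{OAI}, \cite[Sections~A.2--A.4]{BM}). In finite degree, \cite[Sections~2, 5 and~6]{BM} instead compares chain lifts modulo finitely generated submodules, and takes one HNN extension per degree. The factorisation in Lemma~\ref{lem:smash} makes both inductions unnecessary.
\item Null embeddings come in \cite[Sections~3--4]{BM} from the Fano plane and the developability of non-positively curved complexes of groups, and in \cite[Sections~3--4]{OAI} from two systems of idempotents in algebras of prefix operators. Proposition~\ref{prop:null} needs only the normal form in an amalgam. It shares with \cite[Lemma~3.1]{OAI} the device of summing a constant increment around cycles of lengths $2$ and $3$.
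\item The groups that are universal relative to an oracle, used in~\cite{BM}, are replaced by one explicit presentation. The proof of Theorem~\ref{thm:A} involves no computability theory.
\end{itemize}
No result of \cite{BM} or~\cite{OAI} is used in the proofs.

\subsection*{Statement on AI use}
This note was written by the AI model Claude. Its proofs have not been formalized.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We write $\langle X\colon\rels\rangle$ for a presentation. A recursively presented group may have countably many generators. Chains have integer coefficients, and coefficient modules for group homology are right modules. We use freely the normal form theorems for amalgams and HNN extensions~\cite[IV.2]{LS}; in particular, the factors and the base group embed.

\subsection{Homological tools}
We quote three classical results.
\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
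\item\label{BE} \emph{The Bieri--Eckmann criterion} (\cite{BE}, \cite[Section~1]{Bie}). A finitely generated group $E$ is of type $\FP{\infty}$ if $H_q(E,(\ZZ E)^I)=0$ for all $q\ge1$ and all sets $I$. Here $(\ZZ E)^I$ is the direct product.

\item\label{MV} \emph{The Mayer--Vietoris sequence} \cite[Theorem~2.12]{Bie}. Let $\varphi$ be an injective endomorphism of $B$, let $E=\langle B,t\colon t^{-1}xt=\varphi(x),\ x\in B\rangle$, and let $M$ be a $\ZZ E$-module. There is an exact sequence
\[
H_q(B,M)\xrightarrow{1-T}H_q(B,M)\to H_q(E,M)\to H_{q-1}(B,M)\xrightarrow{1-T}H_{q-1}(B,M),
\]
where $T$ is induced by $\varphi$ on $B$ and by $m\mapsto mt$ on $M$.

\item\label{EZ} \emph{Connectivity of smash powers.} For a pointed simplicial set $Y$, let $\Cr_q(Y)$ be the free abelian group on all its $q$-simplices, modulo the $q$-simplex at the base point. The complex $\Cr_*(Y)$ computes the reduced homology $\Hr_*(Y)$. The smash power $Y^{\wedge n}$ has $\Cr_q(Y^{\wedge n})=\Cr_q(Y)^{\otimes n}$, each face operator acting on all $n$ factors at once. If $Y$ is connected, then $\Hr_q(Y^{\wedge n})=0$ for $q<n$. Indeed, $\Cr_*(Y^{\wedge n})$ is homotopy equivalent to the $n$th tensor power of the chain complex $\Cr_*(Y)$ by the Eilenberg--Zilber theorem, and the K\"unneth formula applies~\cite[VIII.8 and V.10]{Mac}.
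\end{enumerate}

\subsection{Universal words}
Let $F$ be the free group on $a,b$. The usual proof of the Higman--Neumann--Neumann theorem (\cite{HNN}, \cite[IV.3]{LS}) gives the following uniform statement; see also~\cite{Mik}.

\begin{lemma}\label{lem:words}
For every countable alphabet $X$ there is a homomorphism $\omega$ from the free group on $X$ to $F$ that induces an embedding $\langle X\colon\rels\rangle\to\langle a,b\colon\omega(\rels)\rangle$ for every set of relators $\rels$.
\end{lemma}

\begin{proof}
List $X$ as a finite or infinite sequence $x_1,x_2,\dots$, put $x_0=1$, and let $G=\langle X\colon\rels\rangle$. In the free product of $G$ with the free group $\langle a,c\rangle$, each of the families $(c^{-i}ac^i)$ and $(x_ia^{-i}ca^i)$ is a basis of a free subgroup, as one sees by killing $G$. So $G$ embeds in the HNN extension with stable letter $b$ and relations
\[
b^{-1}(c^{-i}ac^i)b=x_ia^{-i}ca^i\qquad(i=0,1,\dots).
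\]
The relation with $i=0$ reads $c=b^{-1}ab$. Each of the others then expresses $x_i$ as a word $\omega(x_i)$ in $a,b$, independent of $\rels$. Eliminating $c$ and the $x_i$ leaves the presentation $\langle a,b\colon\omega(\rels)\rangle$.
\end{proof}

\section{Null embeddings}\label{sec:null}

Fix a group $G$. For $\xi,\eta\in\ZZ[\Hom(G,K)]$, write $\xi\sim\eta$ if there is a group $L\ge K$ such that $\xi-\eta$ is an integral combination of elements $[\alpha\cdot\beta]-[\alpha]-[\beta]$ with commuting $\alpha,\beta\colon G\to L$. We call $L$ a \emph{witness}; every group containing a witness is one too.

\begin{lemma}\label{lem:transport}
The relation $\sim$ is a congruence on the abelian group $\ZZ[\Hom(G,K)]$. If $\theta\colon K\to K'$ is an injective homomorphism, then $\xi\sim\eta$ if and only if $\theta\circ\xi\sim\theta\circ\eta$.
\end{lemma}

\begin{proof}
Two relations with witnesses $L_1,L_2$ have the common witness $L_1*_KL_2$, so the elements $\xi\sim0$ form a subgroup. For the second claim, regard $K$ as a subgroup of $K'$ by means of $\theta$. A witness containing $K'$ contains $K$, and a witness $L$ containing $K$ gives the witness $L*_KK'$ containing $K'$.
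\end{proof}

\begin{proposition}\label{prop:null}
Every group $G$ has a null embedding into some group.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:transport} throughout.

\emph{A wreath product.} Let $m\in\{2,3\}$, let $A=(\ZZ/m)[G]$ with $G$ acting by left multiplication, and let $W=A\rtimes G$. For $u,v\in\ZZ/m$ define homomorphisms
\[
\lambda_u\colon G\to W,\quad g\mapsto\bigl(u(g-1),\,g\bigr),\qquad\text{and}\qquad\lambda_{u,v}=(\lambda_u,\lambda_v)\colon G\to W\times W.
\]
Put $\delta_u=[(\lambda_{u+1},1)]-[(\lambda_u,1)]$, where $1$ is the trivial homomorphism. Since $\lambda_{u,v}$ is the product of the commuting homomorphisms $(\lambda_u,1)$ and $(1,\lambda_v)$, we have $[\lambda_{u+1,v}]-[\lambda_{u,v}]\sim\delta_u$ for all $u,v$. In particular,
\begin{equation}\label{eq:parallel}
[\lambda_{1,v}]-[\lambda_{0,v}]\sim[\lambda_{1,0}]-[\lambda_{0,0}].
\end{equation}
All the $\lambda_{u,v}$ take values in the subgroup $(A\oplus A)\rtimes G$ of $W\times W$ consisting of the pairs with equal $G$-coordinates. This subgroup has the automorphism $(x,y,g)\mapsto(x+y,y,g)$, which carries $\lambda_{u,v}$ to $\lambda_{u+v,v}$. Applying it to~\eqref{eq:parallel} gives
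\[
[\lambda_{v+1,v}]-[\lambda_{v,v}]\sim[\lambda_{1,0}]-[\lambda_{0,0}],\qquad\text{that is,}\qquad\delta_v\sim\delta_0 .
\]
But $\sum_{v\in\ZZ/m}\delta_v=0$. Hence $m\delta_0\sim0$, and so $m[\lambda_1]\sim m[\lambda_0]$.

\emph{A free product.} Amalgamate two copies of $W$ along $\lambda_0(G)$, and let $\lambda_1,\lambda_1'$ be the two copies of $\lambda_1$. Then $m[\lambda_1]\sim m[\lambda_0]\sim m[\lambda'_1]$. As $\lambda_1(g)\notin\lambda_0(G)$ for $g\ne1$, the normal form theorem shows that $\lambda_1$ and $\lambda_1'$ define an embedding of $G*G$ in the amalgam. So the two inclusions $j_1,j_2\colon G\to G*G$ satisfy $m[j_1]\sim m[j_2]$. This holds for both $m=2$ and $m=3$, whence $[j_1]\sim[j_2]$.

\emph{The diagonal.} Let $i_1,i_2,j$ be the three inclusions of $G$ in $(G\times G)*G$. Each of the pairs $(i_1,j)$ and $(i_1\cdot i_2,j)$ defines an embedding of $G*G$. Therefore
\[
[i_1]\sim[j]\sim[i_1\cdot i_2]\sim[i_1]+[i_2].
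\]
Thus $[i_2]\sim0$, which means that $i_2$ is null as an embedding into a witness.
\end{proof}

\section{A self-similar presentation}\label{sec:self}

Apply Proposition~\ref{prop:null} to the group $\Sym(\NN)$ of all permutations of $\NN$, which contains every countable group. Fix a null embedding $o\colon\Sym(\NN)\to L$ and an identity~\eqref{eq:null} for it. Let $V$ be the finite set of homomorphisms occurring in this identity, including $o$, and let $\Tr\subseteq V^3$ be the set of triples $(\alpha_\ell,\beta_\ell,\alpha_\ell\cdot\beta_\ell)$. Given a group $G$, take a copy $G_v=\{g_v\colon g\in G\}$ for each $v\in V$, and put
\[
K_\Tr(G)=\bigl(\mathop{\ast}_{v\in V}G_v\bigr)\big/\ncl{\,[g_i,h_j],\ g_k^{-1}g_ig_j\ \colon\ g,h\in G,\ (i,j,k)\in\Tr\,}.
\]
It is enough to impose these relators for $g,h$ in a generating set of $G$: the images of $G_i$ and $G_j$ then commute, so $g\mapsto g_ig_j$ is a homomorphism, and it agrees with $g\mapsto g_k$ on generators. In particular, $K_\Tr(G)$ is finitely presented if $G$ is. Let $\iota_v\colon G\to K_\Tr(G)$ be the map $g\mapsto g_v$.

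\begin{lemma}\label{lem:K}
For every countable group $G$, the map $\iota_o$ is a null embedding. So if $K_\Tr(G)$ embeds in $G$, then $G$ has an injective null endomorphism.
\end{lemma}

\begin{proof}
The identity fixed above holds in the free abelian group on $V$, and its image under $[v]\mapsto[\iota_v]$ shows that $\iota_o$ is null. Regard $G$ as a subgroup of $\Sym(\NN)$. Then $g_v\mapsto v(g)$ defines a homomorphism $K_\Tr(G)\to L$, whose composite with $\iota_o$ is the injective map $o|_G$. For the last claim, compose $\iota_o$ with the given embedding.
\end{proof}

\begin{proposition}\label{prop:self}
Every countable group $G$ embeds in a two-generator group $B$ that has an injective null endomorphism.
\end{proposition}

\begin{proof}
Choose a countable presentation of $G$. Let $X$ consist of its generators and of new letters $a_v,b_v$ ($v\in V$). Let $\mathcal{S}$ consist of its relators and of the words $[g_i,h_j]$ and $g_k^{-1}g_ig_j$ with $g,h\in\{a,b\}$ and $(i,j,k)\in\Tr$. For $w\in F$ write $w_v=w(a_v,b_v)$. Whatever the subset $\rels\subseteq F$, the group $B=\langle a,b\colon\rels\rangle$ satisfies
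\[
G*K_\Tr(B)=\bigl\langle X\colon\mathcal{S}\cup\{w_v\colon w\in\rels,\ v\in V\}\bigr\rangle .
\]
Take $\omega$ from Lemma~\ref{lem:words}, and define endomorphisms $s_v$ of $F$ by $s_v(w)=\omega(w_v)$. By that lemma, $G*K_\Tr(B)$ embeds in
\begin{equation}\label{eq:fixed}
\Bigl\langle a,b\colon\omega(\mathcal{S})\cup\bigcup_{v\in V}s_v(\rels)\Bigr\rangle .
\end{equation}
Neither $\omega(\mathcal{S})$ nor the $s_v$ depend on $\rels$. We may therefore choose
\[
\rels=\bigl\{s_{v_1}\circ\dots\circ s_{v_n}(w)\colon n\ge0,\ v_1,\dots,v_n\in V,\ w\in\omega(\mathcal{S})\bigr\}.
\]
Then $\rels=\omega(\mathcal{S})\cup\bigcup_vs_v(\rels)$, so the group~\eqref{eq:fixed} is $B$ itself. Hence $B$ contains both $G$ and $K_\Tr(B)$, and Lemma~\ref{lem:K} applies to $B$.
\end{proof}

Presentations generated by substitutions in this way are the ascending endomorphic presentations of~\cite{Bar}.

\section{Powers of a null endomorphism}\label{sec:smash}

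Let $B$ be a finitely generated group with a left-invariant word metric. Let $P$ be the simplicial set whose $q$-simplices are the elements of $B^{q+1}$, faces and degeneracies being the deletion and the repetition of an entry. Its base point is the vertex $1$. Simplices of the same dimension are multiplied entrywise, and endomorphisms of $B$ act on simplices entrywise. For an integer $r\ge1$, the \emph{Rips complex} $P_r\subseteq P$ consists of the simplices of diameter at most $r$. It contains the Cayley graph, so it is connected.

The next lemma uses the iterated reduced diagonal $Y\to Y^{\wedge n}$, familiar from the study of Lusternik--Schnirelmann category~\cite{BeH}.

\begin{lemma}\label{lem:smash}
Let $\varphi$ be a null endomorphism of $B$. There is an integer $c\ge1$ such that, for all $r\ge1$ and $k\ge0$, the map $\varphi^k$ sends $P_r$ into $P_{c^kr}$, and
\[
\varphi^k_*\colon\Hr_q(P_r)\to\Hr_q(P_{c^kr})\quad\text{is zero for all }q<2^k.
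\]
\end{lemma}

\begin{proof}
Fix an identity~\eqref{eq:null} for $\varphi$. Endomorphisms of $B$ are Lipschitz; choose $c$ so that $\varphi$ and all the $\alpha_\ell,\beta_\ell$ are $(c/2)$-Lipschitz. For $q$-simplices $\sigma,\tau$ of $P$, put
\[
\sigma\star\tau=\sum_\ell\nu_\ell\,\bigl(\alpha_\ell(\sigma)\beta_\ell(\tau)-\alpha_\ell(\sigma)-\beta_\ell(\tau)\bigr)\in\Cr_q(P).
\]
This is $0$ if $\sigma$ or $\tau$ is the base simplex $(1,\dots,1)$, so it defines a bilinear product on $\Cr_q(P)$. The product has three properties.
\begin{enumerate}[label=(\roman*),leftmargin=3em]
\item $d_i(x\star y)=d_ix\star d_iy$ for each face operator $d_i$, because the formula is entrywise.
\item $\Cr_q(P_r)\star\Cr_q(P_r)\subseteq\Cr_q(P_{cr})$ for each $r$. Indeed, $\alpha_\ell$ and $\beta_\ell$ commute, so for $g,g',h,h'\in B$ we have
\[
\bigl(\alpha_\ell(g)\beta_\ell(h)\bigr)^{-1}\alpha_\ell(g')\beta_\ell(h')=\alpha_\ell(g^{-1}g')\,\beta_\ell(h^{-1}h').
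\]
\item $\sigma\star\sigma=\varphi(\sigma)$ for each simplex $\sigma$. This is~\eqref{eq:null} evaluated at $\sigma$.
\end{enumerate}
Define $p_k\colon\Cr_q(P_r)^{\otimes2^k}\to\Cr_q(P_{c^kr})$ recursively by
\[
p_0=\id,\qquad p_{k+1}(x\otimes y)=p_k(x)\star p_k(y)\quad\bigl(x,y\in\Cr_q(P_r)^{\otimes2^k}\bigr).
\]
These maps have the stated targets by~(ii), and commute with the face operators by~(i). Applying~(iii) to the simplices $\sigma,\varphi(\sigma),\varphi^2(\sigma),\dots$ in turn gives $p_k(\sigma\otimes\dots\otimes\sigma)=\varphi^k(\sigma)$. So the chain map induced by $\varphi^k$ is the composite of the chain maps
\[
\Cr_*(P_r)\xrightarrow{\ \sigma\mapsto\sigma\otimes\dots\otimes\sigma\ }\Cr_*\bigl(P_r^{\wedge2^k}\bigr)\xrightarrow{\ p_k\ }\Cr_*(P_{c^kr}),
\]
the first of which is induced by the diagonal. By~\ref{EZ}, the middle complex has no homology in degrees below $2^k$.
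\end{proof}

\section{Ascending HNN extensions: proof of Theorem~\ref{thm:criterion}}\label{sec:HNN}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The group $E$ is finitely generated. Let $I$ be a set and $M=(\ZZ E)^I$. By \ref{BE} and~\ref{MV}, it suffices to show that $1-T$ is bijective on $H_q(B,M)$ for $q\ge1$, and injective for $q=0$.

The unreduced chain complex $C_*(P)$ is the standard free resolution of $\ZZ$ over $\ZZ B$, and $T$ is induced by the map $m\otimes\sigma\mapsto mt\otimes\varphi(\sigma)$ of $M\otimes_{\ZZ B}C_*(P)$. The group $B$ acts freely on the $q$-simplices of $P_r$, with finitely many orbits. So $C_q(P_r)$ is free of finite rank over $\ZZ B$, and tensoring with it commutes with products. Since products are exact and $\ZZ E$ is free over $\ZZ B$, we obtain
\begin{equation}\label{eq:limit}
H_q(B,M)=\varinjlim_rH_q\bigl(M\otimes_{\ZZ B}C_*(P_r)\bigr)=\varinjlim_r\bigl(\ZZ E\otimes_{\ZZ B}H_q(P_r)\bigr)^I .
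\end{equation}
In this description, $T^k$ maps the term of index $r$ to the term of index $c^kr$, and acts on each coordinate by $g\otimes z\mapsto gt^k\otimes\varphi^k_*z$.

If $q\ge1$, choose $k$ with $2^k>q$. Then $T^k=0$ on $H_q(B,M)$ by Lemma~\ref{lem:smash}, so $1-T$ is bijective.

If $q=0$, then~\eqref{eq:limit} reads $H_0(B,M)=\ZZ[E/B]^I$, because each $P_r$ is connected, and $T$ acts on each coordinate by $gB\mapsto gtB$. Grade $\ZZ[E/B]$ by the exponent sum of $t$. Then $T$ has degree one, so $x$ and $(1-T)x$ have the same lowest homogeneous component for every nonzero $x\in\ZZ[E/B]$. Hence $1-T$ is injective.
\end{proof}

\section{Proofs of Theorem~\ref{thm:A}, Theorem~\ref{thm:B} and Corollary~\ref{cor:C}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:self}, a given countable group lies in a finitely generated group $B$ with an injective null endomorphism. The corresponding ascending HNN extension contains $B$, and is of type $\FP{\infty}$ by Theorem~\ref{thm:criterion}.
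\end{proof}

\subsection{Homotopical finiteness}
Two more classical theorems are needed here. By Higman (\cite{Hig}, \cite[IV.7]{LS}), some finitely presented group $U$ contains all finitely generated recursively presented groups. By Wall (\cite{Wall}, \cite[VIII.7]{Bro}), finite presentability and type $\FP{\infty}$ together imply type $\Ft{\infty}$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The map $\omega$ of Lemma~\ref{lem:words} is computable, so $U$ contains all recursively presented groups. The group $K_\Tr(U)$ is finitely presented, hence embeds in $U$, and Lemma~\ref{lem:K} gives an injective null endomorphism of $U$. The corresponding ascending HNN extension contains $U$ and is finitely presented. It is of type $\FP{\infty}$ by Theorem~\ref{thm:criterion}, and therefore of type $\Ft{\infty}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Type $\Ft{n}$ implies finite presentability, and every finitely presented group lies in the group of Theorem~\ref{thm:B}. This proves the first claim. The second follows from Theorem~\ref{thm:B}, since the relations among finitely many elements of a finitely presented group are recursively enumerable.
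\end{proof}

\subsection{Two-generator versions}
The refinements in \cite[Corollary~7.7 and Theorem~A.1]{BM} follow as well.

\begin{corollary}\label{cor:two}
In Theorems~\ref{thm:A} and~\ref{thm:B}, the ambient group can be taken to have two generators.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:words} to the ambient group $E$, with $X$ finite. By its proof, the resulting two-generator group is an HNN extension of $E*\langle a,c\rangle$ along free subgroups of finite rank. It is finitely presented if $E$ is. It is of type $\FP{\infty}$, because this property passes to amalgams and HNN extensions whose vertex and edge groups have it~\cite[Proposition~2.13]{Bie}.
\end{proof}

\begin{remark}
Let $\mathcal{O}\subseteq\NN$. If the relators of $G$ can be enumerated with oracle $\mathcal{O}$, then so can the set $\rels$ in Proposition~\ref{prop:self}. The HNN extension adds two relators, and Corollary~\ref{cor:two} applies one more substitution. Now take for $G$ the free product of the groups presented by all Turing machines with oracle $\mathcal{O}$. The result is a two-generator $\mathcal{O}$-recursively presented group of type $\FP{\infty}$ in which all countable $\mathcal{O}$-recursively presented groups embed.
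\end{remark}

\begin{thebibliography}{BDM}

\bibitem[Bar]{Bar} L.~Bartholdi, \emph{Endomorphic presentations of branch groups}, J. Algebra \textbf{268} (2003), 419--443.

\bibitem[BM]{BM} L.~Bartholdi and R.~Mikhailov, \emph{Every countable group embeds in a group of type $\mathrm{FP}_n$}, arXiv:2609.37562 (2026), version with Appendix~A.

\bibitem[BDH]{BDH} G.~Baumslag, E.~Dyer and A.~Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra \textbf{16} (1980), 1--47.

\bibitem[BDM]{BDM} G.~Baumslag, E.~Dyer and C.~F. Miller~III, \emph{On the integral homology of finitely presented groups}, Topology \textbf{22} (1983), 27--46.

\bibitem[BeH]{BeH} I.~Berstein and P.~J. Hilton, \emph{Category and generalized Hopf invariants}, Illinois J. Math. \textbf{4} (1960), 437--451.

\bibitem[Bes]{Bes} M.~Bestvina, \emph{Questions in geometric group theory}, \url{https://www.math.utah.edu/~bestvina/eprints/questions-updated.pdf}.

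\bibitem[Bie]{Bie} R.~Bieri, \emph{Homological dimension of discrete groups}, 2nd ed., Queen Mary College Mathematics Notes, London, 1981.

\bibitem[BE]{BE} R.~Bieri and B.~Eckmann, \emph{Finiteness properties of duality groups}, Comment. Math. Helv. \textbf{49} (1974), 74--83.

\bibitem[Bro]{Bro} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[FFZ]{FFZ} F.~Fournier-Facio and M.~C.~B. Zaremsky, \emph{Finiteness properties and Higman's rope trick}, arXiv:2607.21727 (2026).

\bibitem[Hig]{Hig} G.~Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A \textbf{262} (1961), 455--475.

\bibitem[HNN]{HNN} G.~Higman, B.~H. Neumann and H.~Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{24} (1949), 247--254.

\bibitem[Lea]{Lea} I.~J. Leary, \emph{Subgroups of almost finitely presented groups}, Math. Ann. \textbf{372} (2018), 1383--1391.

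\bibitem[LS]{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Mac]{Mac} S.~Mac\,Lane, \emph{Homology}, Springer, 1963.

\bibitem[Mik]{Mik} V.~H. Mikaelian, \emph{Embeddings using universal words in the free group of rank 2}, arXiv:2002.09433 (2020).

\bibitem[OAI]{OAI} OpenAI, \emph{A universal group of type $F_\infty$}, preprint dated 23 September 2026, \url{https://github.com/openai/math}.

\bibitem[Wall]{Wall} C.~T.~C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. (2) \textbf{81} (1965), 56--69.

\end{thebibliography}

\end{document}
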